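\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\nz}{\setminus\{0\}}

\begin{document}

\title{Chain recurrence and dimension reduction\\ for systems with nested invariant cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study dissipative semiflows on a Banach space that preserve nested invariant cones (NICs) of ranks $k_1<k_2<\cdots$. Cheng, Zhang and Zhou showed that each connected component of the Birkhoff center lies in one cone layer. Under a weaker monotonicity assumption, and without smoothness, we prove that all nonwandering points of a chain component lie in one layer. A smooth flow on $\R^4$ shows that the whole chain component need not.

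We then reduce the dimension without the usual transversality condition. If the cones have nested complements and the layer is the $j$-th one, these nonwandering points form a set of dimension at most $k_j-k_{j-1}$. If the gaps are at most two, every recurrent orbit is stationary or periodic and the topological entropy vanishes. If the linearized semiflow is uniformly strongly positive, the whole chain component lies in one layer and embeds in $\R^{k_j-k_{j-1}}$. The bounds are optimal. As an application, the entire nonwandering set of a scalar parabolic equation on the circle embeds in the plane.
\end{abstract}

\section{Introduction}

A cone that is preserved by differences of solutions restricts the long-time behavior of a dynamical system. Convex cones lead to the theory of monotone systems \cite{HS}, and cones of higher rank were studied in \cite{FO,Sa,FWW}. Equations with an integer-valued Lyapunov function, such as cyclic feedback systems and scalar parabolic equations in one space variable, preserve a whole family
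\[
\{0\}=C^0\subset C^1\subset\cdots\subset C^N=X
\]
of cones of increasing ranks $k_i$. These are the nested invariant cones (NICs) of Tere\v{s}\v{c}\'ak \cite{Te}. A set lies in the $j$-th \emph{layer} if the difference of any two distinct points of it belongs to $C^j\setminus C^{j-1}$.

Tere\v{s}\v{c}\'ak embedded $\omega$-limit sets in $\R^d$ under a transversality condition: an orbit difference that stays in one layer must avoid a fixed subspace of codimension $d$. See \cite{Zh} for a nonautonomous theory. Cheng, Zhang and Zhou \cite{CZZ}, following work on competitive systems \cite{SWZ}, recently passed from single orbits to the Birkhoff center. For continuous semiflows that are uniformly eventually strongly monotone, they proved that each of its connected components lies in one layer. With a transversality condition they deduced that the component embeds in $\R^d$, and that the entropy is zero when $d\le2$. Two questions remain. How much of the recurrent dynamics is confined to one layer? Is transversality needed, or do the ranks of the cones already control the dimension?

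The natural setting for the first question is a chain component. For a convex cone and a smooth system, chain transitive sets were described by Hirsch \cite{Hi}. For higher rank even $\omega$-limit sets are delicate. S\'anchez \cite{Sa} asked whether the limit set of an orbit containing an ordered pair is ordered. This is known under positivity assumptions on the derivative; see Feng \cite{Fe} and the references there. For continuous semiflows, the trichotomy of Feng, Wang and Wu \cite{FWW} leaves open a homoclinic configuration that is neither ordered nor unordered.

Theorem~\ref{A} answers the first question. Each nontrivial chain component $K$ has an index $j$ such that $x-y\in C^j\setminus C^{j-1}$ for all distinct $x,y\in K$, as soon as one of the two points is nonwandering. This contains the layer theorem of \cite{CZZ}, covers every $\omega$-limit set, and removes the homoclinic alternative of \cite{FWW}. The proviso on one point cannot be omitted, even for smooth strongly monotone flows on $\R^4$.

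For the second question we replace transversality by a condition on the cones alone, namely that they have nested linear complements. The nonwandering part of $K$ then has dimension at most $k_j-k_{j-1}$ (Theorem~\ref{B}). If the derivative is uniformly strongly positive, all of $K$ lies in the $j$-th layer and embeds in $\R^{k_j-k_{j-1}}$ (Theorem~\ref{C}); in finite dimensions the complements then exist automatically. Gaps of size at most two give zero entropy with no smoothness at all (Theorem~\ref{D}). One point is left open: without the derivative condition, and for gaps of size at least two, we obtain maps to $\R^{k_j-k_{j-1}}$ with arbitrarily small fibers, but we do not know whether an embedding exists.

The main obstacle in Theorem~\ref{A} is that the jump of a pseudo-orbit can destroy the order of two points that are very close. We avoid it by comparing the moving point with a compact set in which every point has a partner of a prescribed kind. For Theorems~\ref{B}--\ref{D} we show that $K$ repels in the directions of $C^{j-1}$, and we slide $K$ along the expanding discs onto a fixed affine subspace. This is a topological substitute for holonomy along a strong unstable foliation.

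Section~\ref{s2} fixes notation and Section~\ref{s3} states the results. Section~\ref{s4} proves an order dichotomy for chain transitive sets, and Section~\ref{s5} derives the main theorems. Applications are in Section~\ref{s6}, and the example on $\R^4$ is in Appendix~\ref{app}.

\section{Semiflows with NICs}\label{s2}

\subsection{Notions of recurrence}

Let $\Phi$ be a continuous semiflow on a Banach space $X$ with a \emph{global attractor} $\Gamma$, that is, a compact invariant set attracting all bounded sets. Invariance of a set $L$ means that $\Phi_tL=L$ for all $t\ge0$. The entropy of $\Phi$ is the topological entropy of $\Phi_1|_\Gamma$.

Each point $y$ of a compact invariant set $L$ lies on an \emph{entire orbit} $y(\cdot):\R\to L$ with $y(0)=y$, which need not be unique. The entire orbits in $L$ form a compact set under locally uniform convergence. We often use that the closed set $\{s:y(s)=x\}$ is nowhere dense unless $x$ is an equilibrium on that orbit.

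Write $x\lto x'$ if there are $x_n\to x$ and $t_n\to\infty$ with $\Phi_{t_n}x_n\to x'$. We use the same notation for the product semiflow on $X\times X$. The \emph{nonwandering set} $\Omega=\{x:x\lto x\}$ is a compact, positively invariant subset of $\Gamma$. It contains all $\omega$-limit sets and the $\alpha$-limit sets of entire orbits in $\Gamma$. A point $x$ is \emph{recurrent} if $x\in\omega(x)$. The \emph{Birkhoff center} $\mathcal B$ is the closure of the set of recurrent points. It is an invariant subset of $\Omega$ containing the supports of the invariant probability measures.

An $(\varepsilon,T)$-\emph{chain} is a sequence $x_0,\dots,x_n$, $n\ge1$, with $\|\Phi_{t_l}x_l-x_{l+1}\|<\varepsilon$ for some $t_l\ge T$. A nonempty compact invariant set $L$ is \emph{chain transitive} if any two of its points are joined by $(\varepsilon,T)$-chains in $L$ for all $\varepsilon,T>0$. The maximal chain transitive sets are the \emph{chain components}. We use the following standard facts \cite{Co,Be,HSZ,Hu}.
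\begin{enumerate}[(F1)]
\item A nonempty compact invariant set is chain transitive if and only if it is connected and each of its points is chain recurrent within it. The chain components are the connected components of the chain recurrent set of $\Phi|_\Gamma$, and their union contains $\Omega$.
\item The $\omega$- and $\alpha$-limit sets above are chain transitive. In particular, so are minimal sets.
\item A semiflow on a compact metric space and its time-$T$ map have the same chain recurrent points.
\end{enumerate}

\begin{lem}\label{cover}
Let $L$ and $L'$ be chain transitive.
\begin{enumerate}[\rm(a)]
\item If $L$ is the union of nonempty relatively open sets $U,V$, then $u\lto v$ for some $u\in U$ and $v\in V$.
\item $L\times L'$ is chain transitive for the product semiflow.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $L=A\cup B$ with nonempty compact sets $A\subset U$ and $B\subset V$. If the assertion fails, there are $\varepsilon,T$ such that $\dist(\Phi_tA,B)>\varepsilon$ for $t\ge T$. Then no $(\varepsilon,T)$-chain in $L$ leads from $A$ to $B$, a contradiction.

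(b) By (F3), any $x\in L$ and $x'\in L'$ lie on closed $\varepsilon$-chains of $\Phi_1$ in $L$ and $L'$. After repetition these chains have the same length. So $(x,x')$ is chain recurrent within the connected set $L\times L'$, and (F1) applies.
\end{proof}

\subsection{Cones, levels and gaps}

A closed set $C\subset X$ with $\R C\subset C$ is a \emph{$k$-cone} if the largest dimension of a linear subspace contained in it is $k$. It is \emph{solid} if $\Int C\neq\emptyset$. The following definition is that of \cite{CZZ}.

\begin{defn}\label{NIC}
Sets $\{0\}=C^0\subset C^1\subset\cdots\subset C^N=X$, where $N\le\infty$, are \emph{NICs} for $\Phi$ if for $1\le i<N$:
\begin{enumerate}[(i)]
\item $C^i$ is a solid $k_i$-cone, where $0=k_0<k_1<k_2<\cdots$;
\item there is $t_*^i$ such that $x-y\in C^i$ implies $\Phi_tx-\Phi_ty\in C^i$ for all $t\ge t_*^i$.
\end{enumerate}
\end{defn}

We may assume that $C^i\ne X$, and hence $0\notin\Int C^i$, for $i<N$. The \emph{level} of a vector is $\ell(v)=\min\{i\le N:v\in C^i\}$. A set lies in the $j$-th layer if all its nonzero differences have level $j$. The \emph{gaps} are
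\[
d_j=k_j-k_{j-1}\quad(1\le j<N),\qquad d_N=\dim X-k_{N-1},
\]
with $d_N=\infty$ if $N=\infty$. A set is \emph{nontrivial} if it has more than one point.

\section{Hypotheses and main results}\label{s3}

\subsection{Hypotheses}

Fix NICs for $\Phi$. The following two hypotheses are assumed from now on.
\begin{description}
\item[(H1)] $\Phi$ has a global attractor $\Gamma$.
\item[(H2$'$)] If $1\le i<N$ and $x-y\in C^i\nz$, there are a neighborhood $W$ of $(x,y)$ and a time $t_0$ such that $\Phi_tx'-\Phi_ty'\in C^i\nz$ for all $(x',y')\in W$ and $t\ge t_0$.
\end{description}
Together with Definition~\ref{NIC}, (H2$'$) gives, for $1\le i<N$,
\begin{equation}\label{strict}
x-y\in C^i\nz\ \Longrightarrow\ \Phi_tx-\Phi_ty\in C^i\nz\quad\text{for all }t\ge t^i_*.
\end{equation}
The other hypotheses are used only where stated. The first two come from \cite{CZZ}.
\begin{description}
\item[(H2)] For $1\le i<N$ there is $T_i>0$ such that $x-y\in C^i\nz$ implies $\Phi_tx-\Phi_ty\in\Int C^i$ for all $t\ge T_i$.
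\item[(H3)] There is a closed subspace $\Pi$ of codimension $d$ with the following property. Let $x\neq y$ lie in $\mathcal B$ and let $1\le i\le N$. If for every $s>0$ they have $\Phi_s$-preimages $\tilde x,\tilde y\in\mathcal B$ with $\ell(\Phi_t\tilde x-\Phi_t\tilde y)\in\{0,i\}$ for all $t\ge0$, then $x-y\notin\Pi$.
\item[(H4)] There are closed subspaces $X=F^0\supset F^1\supset\cdots$ with $\operatorname{codim}F^i=k_i$ and $F^i\cap C^i=\{0\}$ for $i<N$.
\item[(H5)] For some $T>0$ the map $\Phi_T$ is $C^1$, and for each $1\le i<N$ there is $\kappa\in(0,1]$ such that, for $x\in\Gamma$ and $v\in C^i\nz$, the closed ball of radius $\kappa\|v\|$ about $D\Phi_T(x)v$ lies in $C^i\nz$.
\end{description}

\begin{rmk}
(H2$'$) is an analogue of the strong order preserving property of monotone systems \cite{HS}. It follows from (H2), with $t_0=2T_i$. It is strictly weaker: the zero-number cones satisfy (H2$'$) by Subsection~\ref{par}, but violate (H2) by \cite[Appendix B]{CZZ}.
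\end{rmk}

\begin{rmk}\label{finite}
Let $\dim X=n<\infty$ and let $\Phi_T$ be $C^1$. By compactness, (H5) just says that $D\Phi_T(x)$ maps $C^i\nz$ into $\Int C^i$ for $x\in\Gamma$. In this case (H5) implies (H4). Indeed, fix $x\in\Gamma$. By the Perron theorem of Fusco and Oliva \cite[Theorem 1]{FO}, the $k_i$ largest eigenvalues of $D\Phi_T(x)$ are strictly larger in modulus than the other $n-k_i$, and the spectral subspace $F^i$ of the latter meets $C^i$ only at $0$. These subspaces are nested.
\end{rmk}

\subsection{Main results}

Let $K,K'$ be chain components. We call a pair of distinct points $x\in K$, $y\in K'$ \emph{admissible} if $K\ne K'$, or if at least one of $x,y$ is nonwandering.

\begin{mthm}\label{A}
Assume {\rm(H1)} and {\rm(H2$'$)}.
\begin{enumerate}[\rm(a)]
\item For an admissible pair $(x,y)\in K\times K'$, the level $j=\ell(x-y)$ depends only on $K$ and $K'$. Under {\rm(H2)}, moreover, $x-y\in\Int C^j$. In particular, a nontrivial chain component $K$ has a well-defined level $j(K)$, and $K\cap\Omega$ lies in the $j(K)$-th layer.
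\item Let $x\ne y$ lie in $K$, with entire orbits $x(\cdot),y(\cdot)$ in $K$. If $\ell(x-y)<j(K)$, then every limit point of $(x(t),y(t))$ as $t\to+\infty$ has the form $(e,e)$ with $e$ an equilibrium. If $\ell(x-y)>j(K)$, the same holds as $t\to-\infty$. Hence a chain component without equilibria lies in one layer.
\item There is a $C^\infty$ flow on $\R^4$ that satisfies {\rm(H1)}, {\rm(H2)} and {\rm(H4)} and has a chain component that does not lie in one layer.
\end{enumerate}
\end{mthm}

Every $\omega$-limit set lies in some $K\cap\Omega$. So does every connected component of $\Omega$, of $\mathcal B$, or of the support of an invariant measure. Thus (a) contains \cite[Theorem A]{CZZ}. Since it also compares different components, the embeddings of \cite[Theorems B and C]{CZZ} become global.

\begin{cor}\label{corB}
Under {\rm(H1)}, {\rm(H2$'$)} and {\rm(H3)}, the quotient map $X\to X/\Pi\cong\R^d$ embeds the whole Birkhoff center.
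\end{cor}

The next two theorems do not use (H3).

\begin{mthm}\label{B}
Assume {\rm(H1)}, {\rm(H2$'$)} and {\rm(H4)}. Let $K$ be a nontrivial chain component, let $j=j(K)$, and suppose $d_j<\infty$. For every $\varepsilon>0$ there is a continuous map $K\cap\Omega\to\R^{d_j}$ whose fibers have diameter less than $\varepsilon$. Hence the covering dimension satisfies
\[
\dim(K\cap\Omega)\le d_j.
\]
If $d_j=1$ or $j\in\{1,N\}$, then $K\cap\Omega$ embeds in $\R^{d_j}$.
\end{mthm}

\begin{mthm}\label{C}
Assume {\rm(H1)}, {\rm(H2$'$)} and {\rm(H5)}. Then every nontrivial chain component $K$ lies in the layer $j=j(K)$. If {\rm(H4)} holds and $d_j<\infty$, in particular if $\dim X<\infty$, then $K$ embeds in $\R^{d_j}$.
\end{mthm}

\begin{mthm}\label{D}
Assume {\rm(H1)} and {\rm(H2$'$)}. Suppose that either {\rm(H4)} holds and $d_{j(K)}\le2$ for every nontrivial chain component $K$, or {\rm(H3)} holds with $d\le2$. Then every recurrent point is an equilibrium or periodic, and $\Phi$ has zero entropy.
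\end{mthm}

\begin{rmk}
The bounds are optimal. On $\R^m\times\R$ consider $\dot y=g(y)$, $\dot z=-\lambda z$, where $g$ is smooth, dissipative and Lipschitz with constant less than $\lambda$. With $N=2$ and $C^1=\{|z|\le|y|\}$, hypotheses (H1), (H2), (H4) and (H5) hold, and $d_1=m$, $d_2=1$. If $g$ vanishes on a ball, some $K\cap\Omega$ has dimension $m$. If $m=3$ and $g$ has a suspended horseshoe, the entropy is positive.
\end{rmk}

\section{Order dichotomy of chain transitive sets}\label{s4}

Fix a cone $C=C^i$ with $1\le i<N$. Let $Q$ be the set of pairs $(x,y)$ with $x-y\notin C$. Let $P$ be the set of all pairs for which a neighborhood $W$ and a time $t_0$ as in (H2$'$) exist. Both sets are open and symmetric, and they may overlap. By (H2$'$) and Definition~\ref{NIC}:
\begin{enumerate}[(P1)]
\item $P\cup Q$ is the complement of the diagonal in $X\times X$.
\item There are no $p\in P$ and $q\in Q$ with $p\lto q$.
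\item The forward orbit of a pair in $P$ is eventually in $P$. Every backward orbit of a pair in $Q$ is eventually in $Q$.
\end{enumerate}
Call a set of pairs \emph{pure} if it misses $P$ or misses $Q$. The nonzero differences in a pure set lie either all in $C$ or all outside $C$.

\begin{thm}[Order dichotomy]\label{dich}
\leavevmode
\begin{enumerate}[\rm(a)]
\item If $K,K'$ are disjoint chain transitive sets, then $K\times K'$ is pure.
\item If $K$ is chain transitive, then $(K\cap\Omega)\times K$ is pure.
\end{enumerate}
\end{thm}

\begin{rmk}
The proof uses the compactness of $K$ and $K'$, but not (H1). So for any continuous semiflow that is strongly monotone with respect to a $k$-cone, the limit set of a precompact orbit is ordered or unordered. If the orbit contains two distinct ordered points, each orbit in the limit set is ordered by \cite[Theorem A]{FWW}, in the setting of that paper. The limit set is then ordered unless it consists of equilibria. Thus the third alternative in \cite[Theorem B]{FWW} can be deleted.
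\end{rmk}

Properties (P1)--(P3) and Lemma~\ref{cover} are unchanged if time is reversed and $P,Q$ are interchanged. Each argument in this section therefore has a \emph{mirror image}, in which $\Phi_ty$ is replaced by $y(-t)$ for an entire orbit, and $\omega$ by $\alpha$. This does not require $\Phi_t$ to be injective.

\subsection{Nonwandering points and minimal sets}

The first lemma adapts the sliding argument of \cite[Proposition 3.1]{FWW}, where a nonwandering point is compared with its own orbit.

\begin{lem}\label{slide}
Let $x\in\Omega$ not be an equilibrium, and let $L$ be compact and invariant. If $\{x\}\times L$ meets $P$, then $L$ contains a minimal set $M$ such that $\{x\}\times M$ misses $Q$. The same holds with $P$ and $Q$ interchanged.
\end{lem}

\begin{proof}
Let $x\lto x$ along times $t_n$, and let $G$ be the closed set $\{y\in L:(x,y)\notin Q\}$. For an entire orbit $y(\cdot)$ in $L$, let $y'(\cdot)$ be a subsequential limit of $y(\cdot+t_n)$. Then $(x,y(s))\lto(x,y'(s))$ for all $s$. By (P2), for any interval $J$,
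\begin{equation}\label{transport}
(x,y(s))\in P\text{ for a dense set of }s\in J\ \Longrightarrow\ y'(J)\subset G.
\end{equation}
Let $S$ be the supremum of the lengths of intervals that some entire orbit in $L$ spends in $G$. Since $P$ is open, \eqref{transport} gives $S>0$.

Suppose $S<\infty$. By compactness, some entire orbit has $y([0,S])\subset G$. If $y(0)=y(S)=x$, then $G$ contains a periodic orbit, contrary to $S<\infty$. So one endpoint differs from $x$, and by (P1) it forms with $x$ a pair in the open set $P$. Also $(x,y(s))\in P$ for the dense set of $s\in[0,S]$ with $y(s)\ne x$. Hence \eqref{transport} applies to an interval longer than $S$, a contradiction.

Thus $S=\infty$, and $G$ contains an entire orbit and hence a minimal set. For the mirror statement, use limits of $y(\cdot-t_n)$.
\end{proof}

\subsection{Sets with partners}

We call $y$ a \emph{$P$-partner} of $x$ if $(x,y)\in P$, and similarly for $Q$.

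\begin{lem}\label{partner}
Let $K$ be chain transitive, and let $S\subset X$ be a compact set that meets $K$.
\begin{enumerate}[\rm(a)]
\item If $\Phi_tS\subset S$ for $t\geq 0$ and each point of $S$ has a $P$-partner in $S$, then no $x\in K$ satisfies $\{x\}\times S\subset Q$.
\item If $\Phi_tS\supset S$ for $t\geq 0$ and each point of $S$ has a $Q$-partner in $S$, then no $x\in K$ satisfies $\{x\}\times S\subset P$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $U$ be the set of points of $K$ with a $P$-partner in $S$, and let $V=\{x\in K:\{x\}\times S\subset Q\}$. Both are open in $K$, and $U\supset S\cap K\ne\emptyset$. A point of $K\setminus U$ is not in $S$, so it lies in $V$ by (P1). If $V\neq\emptyset$, Lemma~\ref{cover} gives $u\in U$ and $v\in V$ with $u\lto v$ along some times $t_n$. Take $s\in S$ with $(u,s)\in P$, and a limit point $s'\in S$ of $\Phi_{t_n}s$. Then $(u,s)\lto(v,s')\in Q$, contrary to (P2).

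Part (b) is the mirror image. There one chooses $s'$ first, and takes for $s$ a limit of $\Phi_{t_n}$-preimages of $s'$ in $S$.
\end{proof}

\begin{cor}\label{star}
Let $K$ be chain transitive and let $e\in K$ be an equilibrium. If $(e,p)\in P$ and the forward orbit of $p\in X$ is precompact, then no $x\in K$ satisfies $\{x\}\times(\{e\}\cup\omega(p))\subset Q$. The mirror statement holds for $(e,q)\in Q$ and the $\alpha$-limit set of an entire orbit $q(\cdot)$ in $K$.
\end{cor}

\begin{proof}
Let $S_\tau=\{e\}\cup\overline{\{\Phi_tp:t\ge\tau\}}$. By (P1)--(P3), for large $\tau$ the set $S_\tau\setminus\{e\}$ is nonempty and consists of $P$-partners of $e$. These compact sets decrease to $\{e\}\cup\omega(p)$. A point $x$ as in the statement would therefore satisfy $\{x\}\times S_\tau\subset Q$ for large $\tau$, contrary to Lemma~\ref{partner}(a).
\end{proof}

\subsection{Proof of Theorem \ref{dich}}

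\begin{proof}
(a) The chain transitive set $K\times K'$ is covered by $P$ and $Q$. By Lemma~\ref{cover} and (P2), it cannot meet both.

(b) Let $\mathcal M\subset\Omega$ be the union of the minimal subsets of $K$, and let $\mathcal E$ be the set of equilibria in $K$.

\emph{Step 1: $\mathcal M\times\mathcal M$ is pure.} For distinct minimal sets, the block $M\times M'$ is pure by (a). For a nontrivial minimal set, the block $M\times M$ is pure as well. Indeed, if $x\in M$ has a $P$-partner in $M$, then $\{x\}\times M$ misses $Q$ by Lemma~\ref{slide}. So $x$ is a $P$-partner of every other point of $M$, and Lemma~\ref{slide} applies to all of them.

Thus each block meets exactly one of $P,Q$, which we call its color. If $M$ is nontrivial, Lemma~\ref{partner} with $S=M$ shows that $M\times M'$ has the color of $M\times M$. Now let $M,M',M''$ be distinct. If the three blocks between them do not all have one color, we may label the sets so that $M\times M'$ has one color and the other two blocks have the other. This contradicts Lemma~\ref{partner} with $S=M\cup M'$ and $x\in M''$. Hence all blocks have the same color.

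\emph{Step 2: $\mathcal S=(\mathcal M\times\mathcal M)\cup(\mathcal E\times K)$ is pure.} First let $\mathcal M$ be nontrivial. By symmetry we may assume that $\mathcal M\times\mathcal M$ misses $P$. Suppose $(e,p)\in P$ with $e\in\mathcal E$ and $p\in K$. By (P2), $\{e\}\times\omega(p)$ misses $Q$, so $\omega(p)\cap\mathcal M=\{e\}$. Take a minimal set $M\ne\{e\}$ in $K$. By (a), $M\times\omega(p)$ is pure. It contains $M\times\{e\}\subset Q$, so it lies in $Q$. This contradicts Corollary~\ref{star}.

Now let $\mathcal M=\{e\}$, and suppose $(p,e)\in P$ and $(e,q)\in Q$ with $p,q\in K$. Given $\varepsilon>0$, there is $l$ such that every orbit segment of length $l$ in $K$ meets the ball $B(e,\varepsilon)$; otherwise $K$ would contain a second minimal set. Since $e\in\omega(p)$, the orbit of $p$ stays in $B(e,\varepsilon)$ during arbitrarily late intervals of length $l$. Hence, for an entire orbit $q(\cdot)$ in $K$, there are $t_n\to\infty$ with $\Phi_{t_n}p\to e$ and $q(-t_n)\to e$. Then $(p,e)\lto(e,q)$, contrary to (P2).

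\emph{Step 3.} By symmetry assume that $\mathcal S$ misses $P$. Suppose that some $x\in K\cap\Omega$ has a $P$-partner in $K$. Then $x\notin\mathcal E$, and Lemma~\ref{slide} gives a minimal set $M\subset K$ with $(x,m)\in P$ for all $m\in M\setminus\{x\}$. Since $\mathcal S$ misses $P$, the set $M$ contains no equilibrium.

Take an entire orbit $m(\cdot)$ in $M$. Choose $t_n\to\infty$ such that $\Phi_{t_n}x\to x'\in\mathcal M$ and $m(\cdot+t_n)\to m'(\cdot)$. There is $s$ with $m(s)\ne x$ and $m'(s)\neq x'$, because only a nowhere dense set of $s$ is excluded. Then $(x,m(s))\in P$, $(x',m'(s))\in Q$ and $(x,m(s))\lto(x',m'(s))$, contrary to (P2). So $(K\cap\Omega)\times K$ misses $P$.
\end{proof}

\section{Structure of the chain components}\label{s5}

\subsection{Levels}

Apply Theorem~\ref{dich} to every cone. It shows that all admissible pairs in $K\times K'$ have the same level, so that $j(K)$ is defined for a nontrivial $K$.

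\begin{prop}\label{levels}
\leavevmode
\begin{enumerate}[\rm(a)]
\item If $(x,y)$ is admissible of level $j$ and $\tau>0$, then $x,y$ have $\Phi_\tau$-preimages $\tilde x,\tilde y$ with $\tilde x-\tilde y\in C^j\nz$.
\item Let $K$ be a nontrivial chain component. Let $x\in K$ and $y\in X$ satisfy $\omega(y)\subset K$ and $0<\ell(x-y)<j(K)$. Then every limit point of $(\Phi_tx,\Phi_ty)$ as $t\to\infty$ is a pair $(e,e)$ with $e$ an equilibrium.
\item If $x(\cdot),y(\cdot)$ are entire orbits in $K$ and $\ell(x-y)>j(K)$, the same holds for $(x(t),y(t))$ as $t\to-\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) We may assume $j<N$, and we use the cone $C^j$. If the points lie in different components, or if one is an equilibrium, they have an admissible pair of preimages in the same components. Otherwise we may assume that $x,y\in K$ and that $x\in\Omega$ is not an equilibrium. Let $x_n\to x$ and $\Phi_{t_n}x_n\to x$ with $t_n\to\infty$, and let $y(\cdot)$ be an entire orbit in $K$. Along a subsequence, $\Phi_{t_n-\tau}x_n\to\tilde x$ by (H1), and $y(\cdot-t_n)\to y'(\cdot)$. Then $\Phi_\tau\tilde x=x$ and
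\[
(x,y'(s))\lto(\tilde x,y(s-\tau)).
\]
The pair on the left is in $P$ for the dense set of $s$ with $y'(s)\ne x$. By (P2) and continuity, $\tilde x-y(-\tau)\in C^j$. This vector is nonzero because $x\ne y$.

(b) Use the cone $C^i$ with $i=\ell(x-y)$, and let $(x',y')$ be a limit point. For small $s\ge0$ we have $(x,\Phi_sy)\in P$, and so $x'-\Phi_sy'\in C^i$. But $x'\in K\cap\Omega$, $\Phi_sy'\in K$ and $i<j(K)$. Hence $\Phi_sy'=x'$ for all small $s\geq 0$, which is the claim.

(c) This is the mirror argument for the cone $C^{j(K)}$. For small $s\geq0$ we have $(x,y(s))\in Q$. So a backward limit point $(x',y')$ satisfies $(x',\Phi_sy')\notin P$, which forces $\Phi_sy'=x'$.
\end{proof}

\subsection{Exclusion of asymptotic pairs}

In this subsection we assume (H5). For a cone $C^i$ with constant $\kappa$, put $\theta=\kappa/(4R)$, where $R\ge1$ bounds $\|D\Phi_T\|$ on $\Gamma$. For a given base point $x\in\Gamma$ write $L_n=D\Phi_{nT}(x)$. By (H5), $L_nC^i\subset C^i$ and $\|L_nv\|\ge\kappa^n\|v\|$ for $v\in C^i$. For fixed $n$,
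\begin{equation}\label{lin}
\Phi_{nT}a-\Phi_{nT}b=L_n(a-b)+o(\|a-b\|)\qquad\text{as }a,b\to x.
\end{equation}
The next lemma is a finite-time form of exponential separation \cite{Te}. We apply it at equilibria, as is done for limit sets in \cite{Fe}.

\begin{lem}\label{dom}
For $1\le i<N$ there are numbers $\varepsilon_m\to0$ with the following property. Fix $x\in\Gamma$ and $m\geq1$. If $a,b$ are sufficiently close to $x$ and $\Phi_{nT}a-\Phi_{nT}b\notin C^i\nz$ for $1\le n\le m+1$, then
\[
\|L_m(a-b)\|\,\|v\|\le\varepsilon_m\|a-b\|\,\|L_mv\|\qquad\text{for all }v\in C^i.
\]
\end{lem}

\begin{proof}
Put $\beta_n=\theta(1+\theta^2)^{n-1}$ and $\varepsilon_m=1/(\theta\beta_m)$. Suppose the inequality fails for a unit vector $v$, and let $w=(a-b)/\|a-b\|$. Then $\|L_nw\|\ge R^{-m}\varepsilon_m\kappa^m$ for $n\le m$. We claim that, for $a,b$ close to $x$,
\begin{equation}\label{far}
\dist(L_nw,C^i)\ge\theta\|L_nw\|\qquad(1\le n\le m).
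\end{equation}
Otherwise some $u\in C^i$ has $\|u-L_nw\|<\theta\|L_nw\|$. Then $\|u\|\ge\frac34\|L_nw\|$, and $L_{n+1}w$ is within $\kappa\|u\|/3$ of $D\Phi_T(\Phi_{nT}x)u$. Since $\|u\|$ is bounded below, \eqref{lin} and (H5) put $\Phi_{(n+1)T}a-\Phi_{(n+1)T}b$ in $C^i\nz$, which is excluded.

Next we show that $\xi_n=L_n(v+\beta_nw)\in C^i$ for $1\le n\le m$. For $n=1$ this follows from (H5). Suppose $\xi_n\in C^i$. Since $\beta_nL_nw-\xi_n=-L_nv\in C^i$, \eqref{far} gives $\|\xi_n\|\ge\theta\beta_n\|L_nw\|$. Hence
\[
\|\xi_{n+1}-D\Phi_T(\Phi_{nT}x)\xi_n\|\le\theta^2\beta_nR\|L_nw\|\le\kappa\|\xi_n\|,
\]
and $\xi_{n+1}\in C^i$. Finally, $\xi_m\in C^i$ and \eqref{far} give $\|L_mv\|\ge\theta\beta_m\|L_mw\|$. This is the inequality that we assumed to fail.
\end{proof}

\begin{prop}\label{noasym}
Assume {\rm(H5)}. Let $K$ be a nontrivial chain component and $j=j(K)$.
\begin{enumerate}[\rm(a)]
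\item If $x\in K$, $y\in X$ and $0<\ell(x-y)<j$, then $\omega(y)\not\subset K$.
\item $K$ lies in the $j$-th layer.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $i=\ell(x-y)$, fix $m$ with $\varepsilon_m\le1/8$, and suppose $\omega(y)\subset K$. The difference $\xi(t)=\Phi_tx-\Phi_ty$ is eventually in $C^i\nz$, and it tends to $0$ by Proposition~\ref{levels}(b). So there are $t_\nu\to\infty$ with $\|\xi(t_\nu+mT)\|\le\|\xi(t_\nu)\|$, and we may assume that $\Phi_{t_\nu}x$ tends to an equilibrium $e\in K$. Take $e$ as base point. By \eqref{lin}, the vector $v=\xi(t_\nu)$ satisfies $\|L_mv\|\le2\|v\|$ for large $\nu$.

For $z\in K\setminus\{e\}$ the pair $(z,e)$ is admissible, so it has level $j>i$. Thus Lemma~\ref{dom} applies to $(z,e)$ for $z\in K$ near $e$. With \eqref{lin} it gives $\|\Phi_{mT}z-e\|\le\frac12\|z-e\|$. The points of $K\setminus\{e\}$ near $e$ are therefore not chain recurrent for $\Phi_{mT}|_K$. Such points exist because $K$ is connected, and this contradicts (F3).

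(b) By (a), it suffices to exclude $x,y\in K$ with $\ell(x-y)>j$. Use the cone $C^j$ and fix $m$ with $\varepsilon_m\le1/8$. For entire orbits in $K$, the difference $\xi(t)=x(t)-y(t)$ is outside $C^j$ for large negative $t$, and it tends to $0$ as $t\to-\infty$. Choose $t_\nu\to-\infty$ such that $\|\xi(t_\nu+mT)\|\ge\|\xi(t_\nu)\|$ and $x(t_\nu)$ tends to an equilibrium $e\in K$. With base point $e$, we have $\|L_m\xi(t_\nu)\|\ge\frac12\|\xi(t_\nu)\|$ for large $\nu$. Lemma~\ref{dom} then gives $\|L_mv\|\ge4\|v\|$ for all $v\in C^j$.

Since $K-e\subset C^j$, it follows that $\|\Phi_{mT}z-e\|\ge2\|z-e\|$ for $z\in K$ near $e$. By \eqref{strict}, no other point of $K$ is mapped to $e$. So for small $r>0$, the map $\Phi_{mT}$ sends $K\setminus B(e,r)$ into $K\setminus B(e,2r)$. A point of $K$ at distance $r$ from $e$ is not chain recurrent, again a contradiction.
\end{proof}

\subsection{Reduction maps}\label{red}

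In this subsection and the next we assume (H4), and we fix a nontrivial chain component $K$ with $j=j(K)<N$. Let $Z=K$ if (H5) holds, and $Z=K\cap\Omega$ otherwise. In both cases $Z$ is compact and lies in the $j$-th layer.

\begin{lem}\label{repel}
Let $x\in Z$ and $y-x\in C^{j-1}\nz$. There are a neighborhood $V$ of $y$ and a time $t_0$ such that $\Phi_tV-K\subset C^{j-1}\nz$ for all $t\ge t_0$.
\end{lem}

\begin{proof}
Use the cone $C^{j-1}$, and let $K'$ be the chain component containing $\omega(y)$. We first show that $K'\neq K$. Under (H5) this is Proposition~\ref{noasym}(a). So let $x\in K\cap\Omega$, and suppose $K'=K$.

If $x$ is an equilibrium, then $\omega(y)-x\subset C^{j-1}$, so $\omega(y)=\{x\}$. Any $z\in K\setminus\{x\}$ has $(z,x)\in Q$, contrary to Corollary~\ref{star}. If $x$ is not an equilibrium, let $x\lto x$ along $t_n$, with $\Phi_{t_n}y\to y'\in K$. For small $s\ge0$ we have $(x,\Phi_sy)\in P$ and $(x,\Phi_sy)\lto(x,\Phi_sy')$. Hence $x-\Phi_sy'\in C^{j-1}$, and so $\Phi_sy'=x$ for all small $s$. Then $x$ is an equilibrium, a contradiction.

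Thus $K\times K'$ is pure. It contains a limit point of $(\Phi_tx,\Phi_ty)$, which is not in $Q$, so $K\times K'\subset P$. By compactness and $\Phi_tK=K$, some neighborhood $V'$ of $K'$ satisfies $\Phi_tV'-K\subset C^{j-1}\nz$ for all large $t$. Take $V=\Phi_s^{-1}V'$ with $s$ large.
\end{proof}

\begin{prop}\label{maps}
There are a neighborhood $U$ of $Z$ in $X$ and maps $H_t:U\to\R^{d_j}$, defined for large $t$ and jointly continuous, with the following property. Any two disjoint compact subsets of $Z$ have neighborhoods $V,V'$ in $X$ such that $H_tV\cap H_tV'=\emptyset$ for all large $t$.
\end{prop}

\begin{proof}
Choose a subspace $E\subset C^{j-1}$ of dimension $k_{j-1}$. Then $X=E\oplus F^{j-1}$; let $\pi$ be the projection onto $E$. Fix a point $o\in K$, and let $B_r$ be the closed ball of radius $r$ in $E$. We claim that for each $r>0$ there are $\delta(r)\in(0,r)$ and $t(r)$ such that, if $\dist(y,Z)<\delta(r)$ and $t\ge t(r)$, then exactly one $v=v_t(y)\in E$ satisfies
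\begin{equation}\label{hit}
\Phi_t(y+v)-o\in F^{j-1},
\end{equation}
and $\|v_t(y)\|<r$.

For $j=1$ this is trivial, so let $j>1$. By \eqref{strict}, the map $g_{t,y}(v)=\pi\Phi_t(y+v)$ is injective on $E$ for $t\ge t_*^{j-1}$. This gives uniqueness. Apply Lemma~\ref{repel} at each point of the compact set $Z+\partial B_r$. It yields $\delta(r)$ and $t(r)\ge t_*^{j-1}$ such that
\[
g_{t,y}(\partial B_r)\cap\pi K=\emptyset\qquad\text{if }\dist(y,Z)<\delta(r),\ t\ge t(r).
\]
Fix $x\in Z$. Since $K$ is connected, the degree $\deg(g_{t,y},B_r,\pi z)$ is the same for all $y\in B(x,\delta(r))$ and $z\in K$. For $y=x$ and $z=\Phi_tx$ it is $\pm1$, because $g_{t,x}$ is injective and $g_{t,x}(0)=\pi z$. Taking $z=o$ proves the claim.

Let $U=\{y:\dist(y,Z)<\delta(1)\}$. By uniqueness and the compactness of $B_1$, the solution $v_t(y)$ is continuous in $(t,y)$. Define
\[
H_t(y)=\Phi_t(y+v_t(y))-o+F^j\ \in\ F^{j-1}/F^j\cong\R^{d_j}.
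\]
Let $A,A'\subset Z$ be disjoint and compact. Then $A-A'\subset C^j\nz$. By (H2$'$) and compactness there are $r>0$ and $t'$ such that $\Phi_ta-\Phi_ta'\in C^j\nz$ whenever $t\ge t'$ and $a,a'$ are within $2r$ of $A,A'$ respectively. Since $C^j\cap F^j=\{0\}$, the $\delta(r)$-neighborhoods of $A$ and $A'$, intersected with $U$, have the required property.
\end{proof}

\subsection{Recurrence in layers of gap at most two}

The Poincar\'e--Bendixson theorem for flows on planar sets \cite{ST} does not apply directly, because the maps $H_t$ need not be injective. We can still run a Jordan curve argument, because the neighborhoods in Proposition~\ref{maps} do not shrink as $t$ grows.

\begin{prop}\label{PB}
If $d_j\le2$, every recurrent point of $K$ is an equilibrium or periodic.
\end{prop}

\begin{proof}
Regard the $H_t$ as maps into the oriented plane. Call two subsets of $U$ \emph{apart} if their images are disjoint for all large $t$. Suppose that $x\in K$ is recurrent, and neither an equilibrium nor periodic. By \eqref{strict}, $\Phi_t$ is injective on $\omega(x)\subset Z$, so it extends to a flow there. The entire orbit $\gamma:\R\to\omega(x)$ with $\gamma(0)=x$ is injective.

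\emph{Step 1: three scales.} Choose $\delta>0$ such that the $\delta$-neighborhoods of $\gamma(I)$ and $\gamma(I')$ lie in $U$ and are apart, whenever $I,I'\subset[-6,5]$ are disjoint closed intervals with integer endpoints (single points allowed). Call $\tau$ a \emph{return time} if $\|\gamma(\tau+s)-\gamma(s)\|<\delta$ for $|s|\le5$. If two return times differ by $h\le10$, then $\|\gamma(h/2)-\gamma(-h/2)\|<2\delta$. So after decreasing $\delta$, any two return times differ by less than $1/4$ or by more than $10$.

The points of $\omega(x)$ whose orbits are $\delta$-close to $\gamma$ on $[-5,5]$ form a relatively open neighborhood of $x$. Choose a ball $V\subset B(x,\delta)$ about $x$ that is apart from the rest of $\omega(x)$. Choose $\tau_1>10$ with $\gamma(\tau_1)\in V$; this is a return time.

Finally, choose a ball $V'\subset B(\gamma(-6),\delta)$ about $\gamma(-6)$ that is apart from $\gamma([-5,\tau_1+5])$, and choose $\tau_2>\tau_1+5$ with $\gamma(\tau_2)\in V'$.

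The return times in $[-6,\tau_2]$ fall into finitely many clusters, at mutual distance at least $10$. Pick one time from each cluster, including $0$ and $\tau_1$, and call the resulting set $\mathcal T$. For $\tau\in\mathcal T$ we have $[\tau-5,\tau+5]\subset(-6,\tau_2)$, because $\gamma(-6)$ and $\gamma(\tau_2)$ lie in $V'$.

\emph{Step 2: a planar picture.} Fix $t$ so large that the finitely many pairs of sets declared apart above have disjoint images, and that $p=H_t\circ\gamma|_{[-6,\tau_2]}$ satisfies $p(s)\neq p(s')$ for $|s-s'|\ge1/4$. Consider the $H_t$-images of the following line segments in $X$:
\[
\sigma^0:\ [\gamma(0),\gamma(\tau_1)],\qquad
\sigma':\ [\gamma(\tau_2),\gamma(-6)],\qquad
\sigma^\pm_{\tau\tau'}:\ [\gamma(\tau\pm3),\gamma(\tau'\pm3)],
\]
where $\tau\ne\tau'$ are in $\mathcal T$. The segments lie in $V$, $V'$ and $B(\gamma(\pm3),\delta)$ respectively. The disjointness relations that we use concern compact sets of parameters, so they survive small perturbations. We may thus assume that all these paths are polygonal and in general position.

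Erase the loops of $p$ in chronological order. This removes finitely many time intervals, each shorter than $1/4$, and leaves an oriented simple arc $\Lambda$ with the same endpoints. Write $\Lambda(J)$ for the part of $\Lambda$ with times in $J$. For $\tau\in\mathcal T$, call $a_\tau=\Lambda([\tau-4,\tau+4])$ a \emph{strand}. Call $\Lambda([\tau-1,\tau+1])$, without its endpoints, the \emph{middle} of that strand. The strands are pairwise disjoint.

Prolong both ends of $\sigma^0$ and $\sigma^+_{\tau\tau'}$ forward along $p$, and both ends of $\sigma^-_{\tau\tau'}$ backward, for times less than $1/4$, so that they end on $\Lambda$. The choices in Step 1 give:
\begin{enumerate}[(i)]
\item $\sigma^0$ joins $a_0$ to $a_{\tau_1}$, and meets $\Lambda$ only in the middles of strands;
\item $\sigma^+_{\tau\tau'}$ and $\sigma^-_{\tau\tau'}$ join $a_\tau$ to $a_{\tau'}$, and they miss each other and $\sigma^0$; the first meets strands only after their middles, and the second only before;
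\item $\sigma'$ misses $\sigma^0$, all strands, and $\Lambda([-4,\tau_1+4])$.
\end{enumerate}

\emph{Step 3: a transversal.} Let $O$ be the open set obtained by removing from the plane $\sigma'$, all the $\sigma^\pm_{\tau\tau'}$, and all of $\Lambda$ except the middles. It contains $\sigma^0$ and the middles. Among the polygonal paths in $O$ from $a_0$ to $a_{\tau_1}$, choose one, $\sigma$, that meets $\Lambda$ the least number of times.

Then $\sigma$ meets each strand at most once. Otherwise we could truncate it, or replace the part between the first and last meeting by a path running alongside the middle of that strand and meeting it at most once. Likewise, $\sigma$ crosses $\Lambda$ at each intermediate meeting. So $\sigma$ is a concatenation of pieces, each joining the middles of two distinct strands $a_\tau,a_{\tau'}$ and otherwise missing $\Lambda$.

Such a piece leaves $a_\tau$ and reaches $a_{\tau'}$ on opposite sides, left and right being taken relative to the orientation of $\Lambda$. To see this, take arcs in $\sigma^+_{\tau\tau'}$ and $\sigma^-_{\tau\tau'}$ that join the two strands and otherwise miss them. By (ii), together with subarcs of the strands they form a Jordan curve, which runs forward through the middle of $a_\tau$ and backward through that of $a_{\tau'}$. The interior of the piece misses this curve, so it lies on one side of it. The left side of the curve is the left of $a_\tau$ and the right of $a_{\tau'}$, which proves the assertion.

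\emph{Step 4: winding numbers.} For a strand $a$, let $w(a)$ be the winding number of the closed curve $\Lambda\cup\sigma'$ about points just to the right of $a$. Just to the left of $a$ the winding number is $w(a)+1$. It is constant on the interior of each piece of $\sigma$.

If $\sigma$ leaves $a_0$ to the left, then by Step 3 every piece goes from the left of one strand to the right of the next, so $w$ increases by one at each step. If $\sigma$ leaves to the right, $w$ decreases by one at each step. In both cases $w(a_{\tau_1})\ne w(a_0)$. But by (iii) these two strands lie on a subarc of $\Lambda$ that misses $\sigma'$, so $w(a_{\tau_1})=w(a_0)$. This is a contradiction.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{A}]
The constancy of the level follows from Theorem~\ref{dich}. Under (H2) and for $j<N$, Proposition~\ref{levels}(a) with $\tau=T_j$ gives $x-y\in\Int C^j$; for $j=N$ this is trivial. Part (b) follows from Proposition~\ref{levels}(b) and (c). Part (c) is proved in Appendix~\ref{app}.
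\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
Let $x\in K$ and $y\in K'$ be distinct points of $\mathcal B$. For each $s>0$ they have $\Phi_s$-preimages in $\mathcal B$. The forward orbits of these preimages lie in $K\cap\Omega$ and $K'\cap\Omega$. By Theorem~\ref{A}, their difference always has level $\ell(x-y)$ or $0$. So $x-y\notin\Pi$ by (H3), and the quotient map is injective on the compact set $\mathcal B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $j=N$, take a subspace $E\subset C^{N-1}$ of dimension $k_{N-1}$. The map $X\to X/E\cong\R^{d_N}$ is injective on any set in the $N$-th layer. If $j=1<N$, use $X\to X/F^1$ in the same way.

Let $j<N$. Apply Proposition~\ref{maps} at each point of the compact set of pairs in $Z$ at distance at least $\varepsilon$. It shows that the fibers of $H_t|_Z$ have diameter less than $\varepsilon$ for large $t$. A compact metric space that admits such maps into $\R^m$ for every $\varepsilon$ has dimension at most $m$ \cite{En}.

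Finally let $d_j=1$. For distinct $x,y\in Z$, the sign of $H_tx-H_ty$ is constant for large $t$, by continuity in $t$. By Proposition~\ref{maps}, this eventual sign is locally constant in $(x,y)$. It therefore defines a closed linear order on $Z$. A closed linear order on a second countable space is represented by a continuous real function \cite{De}, and that function embeds $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The first assertion is Proposition~\ref{noasym}(b). The case $j=N$ is handled as in the previous proof. Let $j<N$. We show that $H_t$ is injective on $Z=K$ for large $t$.

Suppose that $H_{t_\nu}x_\nu=H_{t_\nu}y_\nu$, where $x_\nu\ne y_\nu$ are in $K$ and $t_\nu\to\infty$. By Proposition~\ref{maps}, along a subsequence both points converge to the same $x\in K$, which we take as base point. The points $x'_\nu=x_\nu+v_{t_\nu}(x_\nu)$ and $y'_\nu=y_\nu+v_{t_\nu}(y_\nu)$ also converge to $x$. Put
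\[
w=x_\nu-y_\nu\in C^j\nz,\qquad w'=x'_\nu-y'_\nu,\qquad u=w'-w\in E.
\]
We have $\Phi_{t_\nu}x_\nu'-\Phi_{t_\nu}y'_\nu\in F^j$. By \eqref{strict}, for each fixed $n$ and large $\nu$,
\begin{equation}\label{never}
\Phi_{nT}x'_\nu-\Phi_{nT}y'_\nu\notin C^j\nz.
\end{equation}
Let $\kappa,\theta$ be the constants of $C^j$. If $\|u\|\le\theta\|w\|$, then by \eqref{lin} the vector in \eqref{never} with $n=1$ is within $\kappa\|w\|$ of $L_1w$ for large $\nu$. This contradicts (H5). So $\|u\|>\theta\|w\|$ for large $\nu$, and in particular $j>1$.

Lemma~\ref{dom} for the cone $C^{j-1}$ applies to $(x_\nu,y_\nu)$, since $K$ lies in the $j$-th layer. It applies to $(x_\nu',y_\nu')$ by \eqref{never}. With $v=u$ we obtain, for fixed $m$ and large $\nu$,
\[
0<\|L_mu\|\le\|L_mw\|+\|L_mw'\|\le\varepsilon_m\frac{\|w\|+\|w'\|}{\|u\|}\|L_mu\|\le\varepsilon_m\Bigl(1+\frac2\theta\Bigr)\|L_mu\|.
\]
This is impossible for large $m$. The statement about finite dimensions follows from Remark~\ref{finite}.
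\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $x$ be a recurrent point in a nontrivial chain component $K$. In the first case, if $j(K)<N$, apply Proposition~\ref{PB}. If $j(K)=N$, or in the second case, $\omega(x)$ embeds in the plane by Theorem~\ref{B} or Corollary~\ref{corB}. Bochi and Morris \cite[Theorem 3.1]{BM} proved that recurrent points of a continuous semiflow on a compact subset of the sphere are fixed or periodic. This gives the first assertion in all cases.

If $\mu$ is ergodic for $\Phi_1|_\Gamma$, then $\mu$-almost every point is recurrent and its orbit closure contains the support of $\mu$. So $\mu$ is carried by an equilibrium or by a periodic orbit, on which $\Phi_1$ is a rotation. Its entropy is zero, and the variational principle completes the proof.
\end{proof}

\section{Applications}\label{s6}

\subsection{Bidirectional cyclic feedback systems}

Consider $\dot x_i=f_i(x_{i-1},x_i,x_{i+1})$, with indices modulo $n$, under the smoothness, feedback and dissipativity assumptions (a)--(c) of \cite[Subsection 6.1]{CZZ}.

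\begin{thm}
Every chain component of this system lies in one layer and embeds in $\R^2$.
\end{thm}

\begin{proof}
It is shown in \cite[Subsection 6.1]{CZZ} that the sign-change cones are NICs satisfying (H1) and (H2), and their ranks give gaps at most two. By property $(\eta)$ there, applied to the variational equation, $D\Phi_t(x)$ maps the nonzero vectors of each cone into its interior for $t>0$. So Remark~\ref{finite} and Theorem~\ref{C} apply.
\end{proof}

\subsection{Scalar parabolic equations on the circle}\label{par}

Consider
\[
u_t=u_{xx}+f(x,u,u_x),\qquad x\in S^1,
\]
on $X=H^{2\alpha}(S^1)\subset C^1(S^1)$ with $3/4<\alpha<1$. Assume that $f\in C^2$ satisfies the growth and sign conditions of \cite[Subsection 6.2]{CZZ}, so that (H1) holds. Planar projections are known for single $\omega$-limit sets \cite{FM} and for the union of the supports of invariant measures \cite{Sl}. See also \cite{ShWZ} for nonwandering points when $f$ does not depend on $x$.

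\begin{thm}
The difference of any two distinct nonwandering points has only simple zeros. Hence, for every $x_0\in S^1$, the map $u\mapsto(u(x_0),u_x(x_0))$ embeds the whole nonwandering set in $\R^2$.
\end{thm}

\begin{proof}
Let $w(t)$ be the difference of two distinct solutions. After the initial time, $w(t)$ has finitely many zeros and their number does not increase. Multiple zeros occur only at isolated times, and the number of zeros drops across each such time \cite{An}.

Let $C^i$ be the closure of the set of functions having at most $2(i-1)$ zeros, all simple. These cones are NICs with $N=\infty$ and $t_*^i=0$; see \cite[Subsection 6.2]{CZZ}. A function with exactly $2m$ zeros, all simple, has level $m+1$ and is interior to $C^{m+1}$. If $w(0)\in C^i\nz$, then at some later time $w$ has only simple zeros, and so it lies in $\Int C^i$. The differences of nearby pairs lie in $C^i\nz$ from that time on. Thus (H2$'$) holds.

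Now let $w(0)=u-v$ with distinct $u,v\in\Omega$. By Theorem~\ref{A}, $w(t)$ has a constant level $j$ for $t\ge0$, and $j$ is finite. By Proposition~\ref{levels}(a), $w$ extends to a difference of solutions on $[-1,\infty)$ with values in $C^j$. If $w(0)$ had a multiple zero, then $\ell(w(\varepsilon))<\ell(w(-\varepsilon))\le j$ for small $\varepsilon>0$, a contradiction.
\end{proof}

\appendix
\section{A chain component that meets two layers}\label{app}

We prove Theorem~\ref{A}(c). Write the points of $\R^4=\mathbb C^2$ as $x=(z,w)$. Let $\rho(x)=|z|^2-|w|^2$, and let $\langle\cdot,\cdot\rangle$ be the associated real bilinear form. Take $N=2$ and $C^1=\{\rho\le0\}$. This is a solid $2$-cone, and (H4) holds with $F^1=\{w=0\}$.

\emph{A homoclinic orbit.} With $b=(1,0)$ and $\varepsilon>0$, let
\[
f_\varepsilon(x)=2\langle x,b\rangle x-\rho(x)b+(0,i\pi w)+\varepsilon(0,|w|^2w).
\]
On $\{\rho>0\}$, the involution $y=(Z,W)=x/\rho(x)$ transforms $\dot x=f_\varepsilon(x)$ into
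\[
\dot y=-b+(0,i\pi W)+\varepsilon\left(\frac{(0,|W|^2W)}{\rho(y)^2}+\frac{2|W|^4\,y}{\rho(y)^3}\right).
\]
For $\varepsilon=0$ this has the solution $y_0(t)=(3i-t,e^{i\pi t})$, with $\rho(y_0(t))=8+t^2$. Where $|y-y_0(t)|\le1/2$, the last term is $O(\varepsilon(1+t^2)^{-2})$, and the linear part is skew-symmetric. So for small $\varepsilon$, the solution with $y(0)=y_0(0)$ exists for all time and satisfies $\sup_t|y(t)-y_0(t)|=O(\varepsilon)$.

Consequently $x(t)=y(t)/\rho(y(t))$ is an orbit of $f_\varepsilon$ that lies in $\{|z|,|w|<1\}$ and tends to the equilibrium $0$ as $t\to\pm\infty$. Since $\rho(x(0))>0$, we have $\ell(x(0)-0)=2$. On the other hand, $\rho(y_0(1)-y_0(0))=-3$, so for small $\varepsilon$
\[
\rho(x(1)-x(0))=\frac{\rho(y(1)-y(0))}{\rho(y(1))\,\rho(y(0))}<0.
\]
Thus $\ell(x(1)-x(0))=1$. The homoclinic loop is chain transitive and does not lie in one layer. Fix such an $\varepsilon$.

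\emph{A dissipative monotone extension.} Let $\mathcal D=\{|z|,|w|\le2\}$. Choose a smooth compactly supported function $\chi$ that equals $1$ near $\mathcal D$, and put $R=2\sup\|D(\chi f_\varepsilon)\|+4$. Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $[0,1]$ and $\psi=1$ on $[2,\infty)$. Let $\varphi$ be smooth and nondecreasing, with $\varphi=0$ on $[0,3]$, $r\varphi'(r)\le1$, and $\varphi(r)=R+1$ for large $r$. Define
\[
f(x)=\chi(x)f_\varepsilon(x)+R\bigl(-\psi(|z|)z,\ \psi(|w|)w\bigr)-\varphi(|x|)x.
\]
This field is smooth and globally Lipschitz, and it agrees with $f_\varepsilon$ on the loop. For large $|x|$, the Euclidean product satisfies $f(x)\cdot x\le-|x|^2$. So (H1) holds.

Let $v$ be a Euclidean unit vector with $\rho(v)=0$. The first three terms of $f_\varepsilon$ contribute $2\langle x,b\rangle\rho(v)=0$ to $\langle Df_\varepsilon(x)v,v\rangle$. Therefore
\[
\langle Df(x)v,v\rangle\le
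\begin{cases}
-\varepsilon|w|^2/2,&x\in\mathcal D,\\
\sup\|D(\chi f_\varepsilon)\|-R/2+1=-1,&x\notin\mathcal D.
\end{cases}
\]
On a segment in the direction $v$, the coordinate $w$ vanishes at most once. Integrating along such segments gives $\langle f(x)-f(x'),x-x'\rangle<0$ whenever $x\ne x'$ and $\rho(x-x')=0$. So for distinct $x,x'$, the function $t\mapsto\rho(\Phi_tx-\Phi_tx')$ has negative derivative at each of its zeros. Hence $x-x'\in C^1\nz$ implies $\Phi_tx-\Phi_tx'\in\Int C^1$ for all $t>0$, which gives (H2). \qed

\end{document}
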